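\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\PP{\mathbb P}
\def\LL{\mathbb L}
\def\KK{K_0^{\widehat\mu}}
\def\MF{{\cal S}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}

\title{On the motivic Milnor fibre and the multiplicity of a plane curve
singularity\footnote{Math. Subject Class. 14B05, 14E18, 32S55.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(C,0)\subset(\C^2,0)$ be a reduced curve germ with any number of
branches. We show that its motivic Milnor fibre, taken in the equivariant
Grothendieck ring of varieties without inverting the affine line, determines
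the multiplicity of $C$ and the multiplicities of its tangent lines. We give
a formula for them in terms of rotation numbers. The multiplicities of the
individual branches are not determined, either by the motivic Milnor fibre or
by the jumping numbers. This gives a negative answer to a question of
K.~Tucker.
\end{abstract}

\section*{Introduction}

A classical problem asks which invariants of the vanishing cycles of an
isolated hypersurface singularity determine its multiplicity $m$. By \cite{AC},
the Lefschetz number of the $d$th power of the monodromy is zero for $0<d<m$.
For a plane curve with $s$ tangent lines, the $m$th Lefschetz number is
$m(2-s)$. Thus these numbers miss the multiplicity exactly for curves with two
tangents, and the characteristic polynomial of the monodromy does not determine
$m$ (Example~2 below). The Floer cohomology of the iterates of the monodromy
does determine $m$, see \cite{McL}. In four variables even the embedded
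topological type does not, see \cite{OAI}.

The motivic zeta function of a germ $f$ begins in degree $m$. Up to sign, its
limit at infinity is the motivic Milnor fibre $\MF_f$ of \cite{DL}. This class
refines the characteristic polynomial and the Hodge spectrum; for plane curves
it was computed in \cite{Gu}. In the limit the grading disappears, and for a
curve with two tangents the first blow-up contributes nothing to $\MF_f$.
As far as we know, it has been an open question whether $\MF_f$ still
determines the multiplicity of a reducible plane curve.

Here we prove that it does (Theorem~\ref{theo1}). We use the rotation numbers of
the monodromy at its exceptional periodic points. These are Nielsen's valencies,
whose relation to the multiplicities in a resolution is well known (see, e.g.,
\cite{MM}). We show that their odd part is an additive invariant of varieties
with an automorphism. Its partial sums count arcs of the circle attached to the
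double points of the resolution, and the simplest fractions on these arcs give
the multiplicity.

The jumping numbers of an irreducible plane curve determine its equisingularity
class \cite{Ja}. In \cite{Tu} it was shown that this fails for reducible curves,
and it was asked whether they determine the classes of the branches.
Theorem~\ref{theo2} shows that they do not determine even the multiplicities of
the branches, and that $\MF_f$ does not either.

Let us fix the ring in which $\MF_f$ lies. Consider pairs $(X,h)$, where $X$ is
a complex quasiprojective variety and $h$ is an automorphism of $X$ of finite
order. An action of the group $\mu_n$ of roots of unity gives such a pair, with
$h$ the action of $\exp(2\pi i/n)$. Let $K'$ be the Grothendieck ring of these
pairs, with the relations $[X]=[Z]+[X\setminus Z]$ for closed invariant $Z$.
Let $\LL$ be the class of the affine line with the trivial action. The ring
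$\KK$ is the quotient of $K'$ by the relations $[X\times V]=[X]\,\LL^{\dim V}$,
where $V$ is a vector space with a linear action.

Let $C=\{f=0\}$ be a reduced germ with $r$ branches. Let $\pi$ be the embedded
resolution obtained by blowing up the origin and then only those points where
the total transform does not have normal crossings. Denote by $E_v$ the
components of the total transform (the exceptional ones and the strict transforms of
the branches), and by $N_v$ the order of $f\circ\pi$ along $E_v$. Let $E_0$ be
the first exceptional component. One has $N_0=m$, $N_v>m$ for the other
exceptional components, and $N_v=1$ for the branches. We write $v\sim w$ if
$v\ne w$ and $E_v$ meets $E_w$.

For an exceptional component, let $E_v^\circ$ be $E_v$ without its points of
intersection with the other components. Near a point of $E_v^\circ$ one has
$f\circ\pi=u\,\xi^{N_v}$, where $\xi$ is an equation of $E_v$ and $u$ is a unit.
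The coverings $\{z^{N_v}u=1\}$ glue to an unramified covering
$\widetilde E_v^\circ\to E_v^\circ$, on which $h$ multiplies $z$ by
$\exp(2\pi i/N_v)$.

\begin{definition}
The {\em motivic Milnor fibre} of $f$ is the class
\begin{equation}\label{eq1}
\MF_f=\sum_{v}\,[\widetilde E_v^\circ]
+(1-\LL)\sum_{\{v,w\}}[\mu_{\gcd(N_v,N_w)}]\ \in\ \KK\,.
\end{equation}
The first sum is over the exceptional components and the second one is over the
unordered pairs $v\sim w$. The automorphism $h$ permutes the points of $\mu_g$
cyclically.
\end{definition}

This is the formula of \cite{DL}. For its meaning in $\KK$, where $\LL$ is not
inverted, see \cite{NP}.

\begin{remark}
Our proof needs the class in $\KK$. It does not decide whether the multiplicity
is determined by the image of $\MF_f$ in $\KK[\LL^{-1}]$, or by the Hodge
spectrum alone.
\end{remark}

\section{Additive invariants of varieties with an automorphism}\label{sec1}

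We shall use three kinds of group homomorphisms defined on $\KK$. Two of them
are standard. The first is the Lefschetz number $\Lambda_d(X)=\chi(X^{h^d})$,
$d\ge1$. The second is the Hodge--Deligne polynomial $e(X)\in\Z[u,u']$ of the
$h$-invariant part of $H^*_c(X,\Q)$. The third one is defined first for curves.

Let $Y$ be a smooth projective curve, possibly disconnected, with an
automorphism $h$ of finite order. Suppose that a point of $Y$ has an orbit of
length $g$. Then $h^g$ acts on the tangent line at this point as multiplication
by $\exp(-2\pi i\rho)$ for some $\rho\in\Q/\Z$. We call $\rho$ the {\em rotation
number} of the orbit. Only finitely many orbits have $\rho\ne0$.

\begin{definition}
For $g\ge1$ and $0\ne y\in\Q/\Z$, let $n_g(Y;y)$ be the number of orbits of
length $g$ with rotation number $y$. Put
$$
D_g(Y;y)=n_g(Y;-y)-n_g(Y;y)\,.
$$
\end{definition}

Rational components of $Y$ contribute nothing to $D_g$, because a non-trivial
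automorphism of $\PP^1$ of finite order has two fixed points with opposite
rotation numbers, and all its other orbits have rotation number zero.

The following argument is a variant of the construction of stable birational
invariants of the Grothendieck ring in \cite{LL}.

\begin{proposition}\label{prop1}
There is a group homomorphism $D_g(\,\cdot\,;y):\KK\to\Z$ which has the above
values on smooth projective curves, and which vanishes on finite sets and on
the ideal $\LL\cdot\KK$.
\end{proposition}

\begin{proof}
We use the equivariant form of Bittner's theorem \cite[Section~7]{Bi}. It says
that the group $K'$ is generated by the classes of smooth projective pairs
$(X,h)$, with additivity for disjoint unions and the equalities
\begin{equation}\label{eq2}
[{\rm Bl}_ZX]-[E]=[X]-[Z]
\end{equation}
as defining relations. Here $Z\subset X$ is smooth, closed and invariant, and
$E$ is the exceptional divisor.

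Let $X$ be smooth and projective. Take those connected components of $X$ whose
image under the Albanese map is a curve, and let $Y(X)$ be the disjoint union of
the normalizations of these images. By the universal property of the Albanese
map, $h$ acts on $Y(X)$. Put $D_g(X;y)=D_g(Y(X);y)$. If $X$ is a curve, $Y(X)$ is
the union of its components of positive genus, so the two definitions agree. If
$X$ is finite, $Y(X)$ is empty.

A blow-up with a smooth centre is surjective and induces an isomorphism of
Albanese varieties. The same holds for the projection of a projective bundle.
Hence $Y({\rm Bl}_ZX)\cong Y(X)$ and $Y(E)\cong Y(Z)$ equivariantly. (One may
suppose that $Z$ contains no component of $X$.) Thus (\ref{eq2}) is respected,
and we get a homomorphism on $K'$.

Let $V\ne0$ be a vector space with a linear action. For $X$ smooth and
projective,
$$
[X\times V]=[X\times\PP(V\oplus\C)]-[X\times\PP(V)]\,.
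$$
Both varieties on the right give the curve $Y(X)$, so $D_g(X\times V;y)=0$. By
additivity this is true for all $X$. Therefore the homomorphism descends to
$\KK$ and vanishes on the multiples of $\LL$.
\end{proof}

\section{A formula for the multiplicity}\label{sec2}

For an ordered pair $v\sim w$, put
$$
g_{vw}=\gcd(N_v,N_w),\qquad a=N_v/g_{vw},\qquad b=N_w/g_{vw}\,.
$$
Choose integers $p$ and $q$ with $pb+qa=1$, and let $\rho_{vw}$ be the class of
$p/a$ in $\Q/\Z$. Then $\rho_{wv}$ is the class of $q/b$. If $E_v$ is a branch,
$\rho_{vw}=0$. For $y\ne0$, let $\nu_g(y)$ be the number of ordered pairs with
$g_{vw}=g$ and $\rho_{vw}=y$.

\begin{proposition}\label{prop2}
One has
$$
\Lambda_d(\MF_f)=\sum_{N_v|d}N_v\,\chi(E_v^\circ),\qquad
e(\MF_f)=1+(1-r)\,uu',
$$
where the sum is over exceptional components, and
$$
D_g(\MF_f;y)=\nu_g(-y)-\nu_g(y)\,.
$$
\end{proposition}

\begin{proof}
The first equality is A'Campo's formula. It holds because $\mu_{N_v}$ acts
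freely on $\widetilde E_v^\circ$ and $\Lambda_d$ vanishes on the multiples of
$1-\LL$.

Let $c$ be the number of exceptional components. The total transform has $c-1+r$
double points, and the curves $E_v^\circ$ have $2(c-1)+r$ punctures in all.
Hence
$$
e(\MF_f)=c\,(uu'+1)-2(c-1)-r+(1-uu')(c-1+r)=1+(1-r)\,uu'\,.
$$

Let $\widetilde E_v$ be the smooth compactification of $\widetilde E_v^\circ$.
By (\ref{eq1}) and Proposition~\ref{prop1},
$D_g(\MF_f;y)=\sum_vD_g(\widetilde E_v;y)$. The orbits in
$\widetilde E_v^\circ$ have rotation number zero. Near the point $E_v\cap E_w$
there are analytic coordinates in which $f\circ\pi=\xi^{N_v}\eta^{N_w}$. Over a
punctured neighbourhood of this point in $E_v$, the covering is
$z^{N_v}\eta^{N_w}=1$. It consists of the $g=g_{vw}$ punctured discs
$z^a\eta^b=\varepsilon$, $\varepsilon\in\mu_g$, and $h$ permutes them cyclically.
Their centres therefore form one orbit of length $g$.

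On such a disc there is a coordinate $\tau$ with $\eta=\tau^a$ and
$z={\rm const}\cdot\tau^{-b}$. The automorphism $h^g$ fixes $\eta$ and
multiplies $z$ by $\exp(2\pi i/a)$. Since $pb\equiv1\bmod a$, it multiplies
$\tau$ by $\exp(-2\pi ip/a)$. So the rotation number of the orbit is
$\rho_{vw}$, which proves the last equality.
\end{proof}

In particular, $\MF_f$ determines the number $r$ of branches. Therefore the
following integers depend only on $\MF_f$.

\begin{definition}
For integers $0<k<d$, let $g=\gcd(k,d)$. Let $x\in(0,1)$ be the fraction with
denominator $d/g$ whose numerator is inverse to $k/g$ modulo $d/g$. Put
\begin{equation}\label{eq3}
t(d,k)=r\,\delta_{g,1}+\sum_{0<y<x}D_g(\MF_f;y)\,,
\end{equation}
where $\delta_{g,1}$ is the Kronecker symbol.
\end{definition}

By the multiplicity of a tangent line we mean the exponent of its equation in
the initial form of $f$.

\begin{theorem}\label{theo1}
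The multiplicity $m$ of a reduced plane curve germ $\{f=0\}$ is the least
$d\ge1$ for which at least one of the numbers
$$
\Lambda_d(\MF_f),\ t(d,1),\ \ldots,\ t(d,d-1)
$$
is different from zero. For $0<k<m$, the curve has exactly $t(m,k)$ tangent
lines of multiplicity $k$. In particular, $\MF_f\in\KK$ determines $m$ and the
multiplicities of the tangent lines.
\end{theorem}

\begin{proof}
To an ordered pair $v\sim w$ we attach the half-open interval
$$
J_{vw}=\Big(-\frac qb\,,\ \frac pa\,\Big]\,.
$$
It has length $1/(ab)$ and is well defined up to translation by an integer.
Modulo $\Z$, its right end is $\rho_{vw}$ and its left end is $-\rho_{wv}$.

The vectors $(p,a)$ and $(-q,b)$ form a basis of $\Z^2$. Hence every rational
point of the closure of $J_{vw}$, written in lowest terms, has the form
$(ip-jq)/(ia+jb)$ with coprime integers $i,j\ge0$. Its denominator $M$ satisfies
\begin{equation}\label{eq4}
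g_{vw}\,M=iN_v+jN_w\,.
\end{equation}
At least one of $E_v$, $E_w$ is exceptional, so $N_v+N_w>m$. Thus a point with
$g_{vw}M\le m$ must be an end of the interval. It is either the right end, and
then $g_{vw}M=N_v$, or the left end, and then $g_{vw}M=N_w$.

Fix $g<m$. For real $x$, let
$$
\Phi_g(x)=\sum_{(v,w):\ g_{vw}=g}\#\big((x+\Z)\cap J_{vw}\big)\,,
$$
the sum being over ordered pairs $v\sim w$. This is a periodic step function,
continuous from the left. At a point $y\notin\Z$ it jumps by
$\nu_g(-y)-\nu_g(y)$, which equals $D_g(\MF_f;y)$ by Proposition~\ref{prop2}.

Let us find the value of $\Phi_g$ just to the right of $0$. Suppose that the
closure of an interval with $g_{vw}=g$ contains an integer. By (\ref{eq4}) with
$M=1$, this integer is an end, and the corresponding component has multiplicity
$g<m$. So this component is a branch and $g=1$. A branch which meets the
exceptional component $E_v$ gives the two intervals $(0,1/N_v]$ and
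$(-1/N_v,0]$, where $N_v\ge m\ge2$. Only the first of them contributes to the
right of $0$. The value in question is therefore $r\,\delta_{g,1}$. Adding the
jumps we get
$$
\Phi_g(x)=r\,\delta_{g,1}+\sum_{0<y<x}D_g(\MF_f;y)
\qquad\mbox{for }\ 0<x<1,\ g<m\,.
$$

Now let $0<k<d\le m$, and let $g$ and $x$ be as in (\ref{eq3}). Then $g<m$, so
$t(d,k)=\Phi_g(x)$. The points of $x+\Z$ have denominator $M=d/g$. If one of
them lies in an interval $J_{vw}$ with $g_{vw}=g$, then it is the right end and
$N_v=d$. Since $2\le d\le m$, this forces $d=m$ and $v=0$. Hence
\begin{equation}\label{eq5}
t(d,k)=0\qquad\mbox{for }\ d<m\,.
\end{equation}
Moreover, $t(m,k)$ is the number of $w\sim0$ with $g_{0w}=g$ and $\rho_{0w}=x$,
that is, with $N_w\equiv k\bmod m$.

The components $E_w$ which meet $E_0$ correspond bijectively to the tangent
lines. Consider a tangent line of multiplicity $\ell$. After the first blow-up,
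the total transform with $mE_0$ removed meets $E_0$ at the corresponding point
with intersection number $\ell$. By the projection formula, every further
blow-up of this point of $E_0$ increases that intersection number by $m$. At the
end it is equal to $N_w$. So $N_w\equiv\ell\bmod m$, and $t(m,k)$ is the number
of tangent lines of multiplicity $k$.

By Proposition~\ref{prop2}, $\Lambda_d(\MF_f)=0$ for $d<m$. Together with
(\ref{eq5}), this shows that all the numbers in the statement vanish for $d<m$.
If the curve has one tangent line, then $\Lambda_m(\MF_f)=m\ne0$. If it has
several, then each has multiplicity less than $m$, and some $t(m,k)$ is
positive.
\end{proof}

\begin{remark}
The curve has to be reduced. For $f=xy^k$ the motivic Milnor fibre at the origin
is $1-\LL$ for every $k\ge1$.
\end{remark}

\section{Examples}\label{sec3}

{\bf 1.} Let $f=x(y^2+x^3)$, a singularity of type $D_5$. The exceptional
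components form a chain with multiplicities $3$, $8$, $4$, and the two branches
meet the first two of them. One has $\Lambda_d(\MF_f)=0$ for $d\le3$. For $g=1$,
the component $E_0$ gives the rotation numbers $1/3$ and $2/3$, which cancel in
$D_1$. The middle component gives $1/8$ and $3/8$. Formula (\ref{eq3}) yields
$$
t(2,1)=2-2=0,\qquad t(3,1)=2-1=1,\qquad t(3,2)=2-2+1=1\,.
$$
So $m=3$, and the tangent lines have multiplicities $1$ and $2$.

\medskip
{\bf 2.} Let
$$
f=xy(y-x^3)(x-y^{10}),\qquad f'=xy(y-x^2)(x^3-y^4)\,.
$$
Both curves have four branches. Both resolutions have exactly two components
with $\chi(E_v^\circ)\ne0$. These have $\chi(E_v^\circ)=-1$ and multiplicities
$8$ and $22$. So in both cases the characteristic polynomial of the monodromy is
$(t-1)(t^8-1)(t^{22}-1)$. The rotation numbers on these two components are as
follows; those on the other components cancel in $D_g$.
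$$
\begin{array}{c|c|c}
 & g=1 & g=2\\ \hline
f & 1/22,\ 1/22,\ 1/8,\ 1/8 & 3/4,\ 10/11\\
f' & 1/22,\ 3/22,\ 1/8,\ 1/8 & 3/4,\ 4/11
\end{array}
$$
For $f$, the first non-zero number is $t(4,2)=2$. For $f'$, all $t(d,k)$ with
$d\le5$ vanish and $t(6,2)=t(6,4)=1$. This agrees with the initial forms
$x^2y^2$ and $x^4y^2$.

\section{Multiplicities of branches and jumping numbers}\label{sec4}

Let ${\cal J}(\alpha C)$ be the multiplier ideals of $C$ at the origin. A number
$\alpha>0$ is a {\em jumping number} if
${\cal J}((\alpha-\varepsilon)C)\ne{\cal J}(\alpha C)$ for small
$\varepsilon>0$. For $\alpha<1$, its multiplicity is the dimension of the
quotient of these two ideals.

\begin{theorem}\label{theo2}
The germs
\begin{align*}
f_1&=\big((y-x^6)^2-x^{14}\big)\big((x^2-y^3)^2-xy^5\big)\,,\\
f_2&=\big((y-x^6)^2-x^{13}\big)\big((x^2-y^3)^2-y^7\big)
\end{align*}
have the same motivic Milnor fibre and the same jumping numbers, with the same
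multiplicities in $(0,1)$. The branches of $f_1$ have multiplicities $1,1,4$,
and those of $f_2$ have multiplicities $2,2,2$.
\end{theorem}

\begin{proof}
Both germs differ from $(y-x^6)^2(x^2-y^3)^2$ by terms lying strictly above its
Newton diagram. Both resolutions begin with the toric modification whose
exceptional components have the weights $(1,1),\ldots,(1,6)$, $(2,1)$, $(3,2)$.
The strict transforms meet the exceptional divisor only at two points. These are
a point $P'$ of the component $E'$ with weights $(1,6)$ and a point $P''$ of the
component $E''$ with weights $(3,2)$. The function $f_1/f_2$ restricts to $1$ on
each of the eight components. Therefore the coverings $\widetilde E_v^\circ$ of
these components are the same for $f_1$ and $f_2$, and so are the terms of
(\ref{eq1}) given by their mutual intersections.

Take local coordinates at the two points as follows:
\begin{align*}
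&x=\xi, && y=\xi^6(1+\eta) && \mbox{at }P'\,;\\
&x=\xi^3(1+\eta)^2, && y=\xi^2(1+\eta) && \mbox{at }P''\,.
\end{align*}
At each point the lifting of $f_i$ has the form $U\xi^{16}(\eta^2-V\xi^j)$,
where $U$ and $V$ are units. For $f_1$ one has $j=2$ at $P'$ and $j=1$ at $P''$.
For $f_2$ one has $j=1$ at $P'$ and $j=2$ at $P''$. Multiplying the coordinates
by suitable units, one makes $U=V=1$.

The remaining terms of (\ref{eq1}) come from the components and the double
points lying over $P'$ and $P''$. They depend only on the analytic types of the
liftings at these points. For both germs these types are
$\xi^{16}(\eta^2-\xi)$ and $\xi^{16}(\eta^2-\xi^2)$. Hence
$\MF_{f_1}=\MF_{f_2}$.

A branch through $P'$ has multiplicity at the origin equal to its intersection
number with $E'$. A branch through $P''$ has multiplicity equal to twice its
intersection number with $E''$. The curve $\eta^2=\xi$ is one branch with
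intersection number $2$, and the curve $\eta^2=\xi^2$ consists of two branches
with intersection number $1$. This gives the multiplicities $1,1,4$ and $2,2,2$.

The motivic Milnor fibre determines the Hodge spectrum \cite{DL}. For an
isolated singularity and $0<\alpha<1$, the multiplicity of $\alpha$ as a jumping
number equals its multiplicity in the spectrum, normalized to lie in $(0,2)$,
see \cite{Bu}. Finally, $1$ is always a jumping number, and
${\cal J}((\alpha+1)C)=f\cdot{\cal J}(\alpha C)$. So all the jumping numbers of
the two curves coincide.
\end{proof}

\begin{remark}
The idea of exchanging two pieces of a resolution is not new. It is used in
\cite{SSS} and \cite{DM} to produce topologically different curves with equal
spectra. In view of \cite{Bu}, a negative answer to Tucker's question itself can
also be extracted from the examples of \cite{DM}. Theorem~\ref{theo2} adds that
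the whole class $\MF_f$ can be preserved while the multiplicities of the
branches change.
\end{remark}

\end{document}
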